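\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{known}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conjj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\ord}{\operatorname{ord}}
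\newcommand{\DF}{\operatorname{DF}}
\newcommand{\wt}{\operatorname{wt}}

\title{On wall crossing for fibration stability and log canonical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a stable fibration without vertical vector fields that becomes unstable under an arbitrarily small change of the polarization of the base. This disproves a conjecture of Ortu and Sektnan. We also show that the walls of fibration stability can be curved, even over a del Pezzo surface. In both examples the general fiber is a log canonical Calabi-Yau threefold.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A stability condition usually depends on a polarization, and in the classical theories this dependence is very simple. In geometric invariant theory \cite{Th}, and for sheaves on a surface \cite[\S4.C]{HL}, the polarizations are divided into chambers by a locally finite set of rational hyperplanes. A stable object stays stable when the polarization moves a little, and it has to become strictly semistable before it becomes unstable.

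Dervan and Sektnan \cite{DS} defined stability for a polarized fibration $\pi:(Y,H)\to(B,L)$. It is tested by the first two coefficients $W_0$ and $W_1$ of the Donaldson-Futaki invariant of $(Y,H+j\pi^*L)$ as $j\to\infty$. It generalizes slope stability of vector bundles, and it is related to the existence of optimal symplectic connections \cite{DS,Hal}. Hattori \cite{Hat2} introduced a variant called $\mathfrak f$-stability, which also takes the later coefficients into account. The dependence on $L$ was studied recently by Ortu and Sektnan. For holomorphic submersions whose fibers degenerate to manifolds with constant scalar curvature K\"ahler metrics, they obtained the following.

\begin{known}[{\cite[Theorem 1.1, Corollary 1.3]{OS}}]
Suppose that $\pi:(Y,H)\to(B,L)$ admits an optimal symplectic connection. For a small deformation of $\pi$ and a polarization close to $L$, the existence of such a connection is decided by a finite dimensional stability criterion. If $\pi$ has no vertical holomorphic vector field, then such a connection always exists.
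\end{known}

They proposed an algebraic counterpart, explicitly including singular fibrations.

\begin{conjj}[{\cite[Conjecture 1.2]{OS}}]
Let $\pi:(Y,H)\to(B,L)$ be a polystable fibration, and let $\mathfrak k$ be the Lie algebra of its vertical automorphism group. Then each small deformation $\pi'$ of $\pi$ has a family of degenerations, parametrized by a subset of $\mathfrak k$, whose numerical invariants decide the polystability of $\pi'$ for all polarizations of $B$ sufficiently close to $L$.
\end{conjj}

For $\mathfrak k=0$ and $\pi'=\pi$, this predicts that stability is an open condition on $L$. In the same paper, Ortu and Sektnan ask the analogous question for $\mathfrak f$-stability, and they discuss the possibility of a locally finite chamber structure when $B$ is a surface.

We show that the conjecture is false. In our first example, a stable fibration turns unstable without being strictly semistable for any polarization in between.

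\begin{main}[Theorem \ref{closed}]\label{A}
Let $B$ be a projective manifold of dimension $n$ with two disjoint smooth prime divisors $D_1$ and $D_2$. There is a flat polarized fibration $\pi:(Y,H)\to B$ with the following properties.
\begin{enumerate}
\item $Y$ is normal and log canonical. The general fiber $Z$ is a log canonical threefold with $K_Z\sim0$, and $\pi$ has no nonzero vertical vector field.
\item If $D_1\cdot L^{n-1}\le D_2\cdot L^{n-1}$, then $\pi$ is stable and $\mathfrak f$-stable with respect to $L$.
\item If $D_1\cdot L^{n-1}>D_2\cdot L^{n-1}$, then $\pi$ is neither semistable nor $\mathfrak f$-semistable with respect to $L$.
\end{enumerate}
\end{main}

Take for $B$ the blow up of $\PP^2$ at two points, with exceptional curves $D_1$ and $D_2$. Then $\pi$ is stable for $-K_B$ and unstable for $-K_B-\epsilon D_1$ for every small rational $\epsilon>0$. This gives the following.

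\begin{maincor}
The conjecture of Ortu and Sektnan fails over the del Pezzo surface of degree $7$, already for $\mathfrak k=0$ and the trivial deformation. So does its analogue for $\mathfrak f$-stability.
\end{maincor}

The second example rules out a chamber structure like the one for sheaves.

\begin{main}[Theorem \ref{curved}]\label{C}
Let $B$ be the del Pezzo surface of degree $6$. There is a fibration over $B$, satisfying Theorem \ref{A} (1) and stable for $-K_B$, whose cone of semistable polarizations has $-K_B$ on its boundary. Near $-K_B$ this boundary is a real analytic hypersurface, and no open piece of it lies in a hyperplane. In particular, there is no locally finite set of hyperplanes such that semistability is constant on each chamber.
\end{main}

We stress that our fibers are singular, and we leave open the conjecture restricted to smooth submersions. Log canonical singularities are a natural class here, since Odaka \cite{Od3} proved that a K-semistable normal $\QQ$-Gorenstein variety has no worse ones.

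Both theorems follow from a complete numerical criterion for a class of isotrivial fibrations. We start from a polarized Calabi-Yau variety $Z$ with exactly one log canonical place. The vanishing orders of sections along this place are distributed on $[0,1]$ with a polynomial density $p$. To disjoint divisors $D_i\subset B$ and convex piecewise linear functions $\psi_i$ we attach a fibration with general fiber $Z$. The multiplicities of its fibers over $D_i$ are recorded by a step function $Q_i$.

\begin{main}[Theorem \ref{criterion}]\label{D}
For these fibrations, put
\[
P_L(y)=\sum_i(D_i\cdot L^{n-1})\int_0^y(y-x)\,Q_i(x)\,p(x)\,dx.
\]
Then $\pi$ is semistable if and only if $P_L\ge0$ on $[0,1]$. It is stable if and only if $P_L(y)>0$ for every rational $y\in(0,1]$.
\end{main}

The functions $Q_i$ can be prescribed almost freely. We choose them so that $P_L\ge0$ and its only zero in $(0,1]$ is $(\sqrt3-1)/2$. The idea of placing a double root at an irrational point is due to Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT}. It also occurs in Liu's recent fivefold (see the discussion in \cite[\S6]{TZ}), and singular examples that are K-stable but not uniformly K-stable were given in \cite{Hat1}. Those examples concern K-stability of a single variety. The function $P_L$ is a relative analogue of Donaldson's toric functional \cite{Don}, evaluated on convex functions with one crease.

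\subsection*{Outline of this paper}
The stability notions are fixed in \S2, and \S3 collects the known facts on test configurations that we use. The fibrations are constructed in \S4. We prove Theorem \ref{D} in \S\S5.1, and Theorems \ref{A} and \ref{C} in \S\S5.2.

\section{Notation}

The ground field is $\CC$. Our terminology for singularities is that of \cite{KM}. We write $A_{(Y,G)}(v)$ for the log discrepancy of a divisorial valuation $v$, and set it equal to $0$ for the trivial valuation. An \emph{lc place} is a divisorial valuation of log discrepancy $0$. Pullbacks of line bundles are often left implicit, and $x_+=\max\{x,0\}$.

A \emph{polarized fibration} $\pi:(Y,H)\to(B,L)$ is a flat projective morphism with connected fibers from a normal variety to a projective manifold, with a $\pi$-ample $\QQ$-line bundle $H$ and an ample $\QQ$-line bundle $L$. We put
\[
n=\dim B\ge1,\qquad N=\dim Y=m+n,\qquad H_j=H+jL,\qquad S_j=-N\,\frac{K_Y\cdot H_j^{N-1}}{H_j^N}.
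\]

\begin{de}[\cite{DS,Hat2}]
A \emph{fibration degeneration} of $\pi$ consists of a $\mathbb G_m$-equivariant projective morphism $\cY\to B\times\Aone$ with $\cY$ flat over $\Aone$, a linearized relatively ample $\QQ$-line bundle $\cH$, and an isomorphism over $B$ between the fiber over $1\in\Aone$ and $(Y,H)$. Here $\mathbb G_m$ acts trivially on $B$. It is \emph{trivial} over an open set $U\subset B$ if it agrees over $U$ with $(Y,H)\times\Aone$, up to a twist of the linearization.
\end{de}

For intersection numbers we use the standard compactification over $\PP^1$, which is trivial at $\infty$ and is denoted by the same letters. We write $\Pi:\cY\to B$ for the projection and $\cH_j=\cH+jL$. For $j\gg0$, the pair $(\cY,\cH_j)$ is an ample test configuration of $(Y,H_j)$. We scale its Donaldson-Futaki invariant $\DF(j)$ so that the formula of Odaka and Wang \cite{Od1,Wa} for normal $\cY$ reads
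\[
\DF(j)=K_{\cY/\PP^1}\cdot\cH_j^N+\frac{S_j}{N+1}\,\cH_j^{N+1}.
\]
The numbers $W_i$ are defined by the expansion
\[
\DF(j)=W_0j^n+W_1j^{n-1}+\dots+W_n+O(j^{-1}).
\]

\begin{de}[\cite{DS,Hal,Hat2}]\label{stability}
The fibration $\pi$ is
\begin{itemize}
\item \emph{semistable} if $(W_0,W_1)\ge(0,0)$ in the lexicographic order for every fibration degeneration;
\item \emph{stable} if moreover $W_0=W_1=0$ only when the normalization of $\cY$ is trivial outside a closed subset of codimension at least $2$ in $B$;
\item \emph{$\mathfrak f$-semistable} if $(W_0,\dots,W_n)$ is lexicographically nonnegative for every fibration degeneration;
\item \emph{$\mathfrak f$-stable} if moreover this vector vanishes only when the normalization of $\cY$ is trivial.
\end{itemize}
\end{de}

For polystability one also allows product degenerations in the case of equality. We only use that it follows from stability and implies semistability.

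\begin{rem}
Our results do not depend on the small differences between the conventions in the literature. Definition \ref{stability} implies the condition of \cite{DS}, which asks only for triviality on the general fiber. On the other hand, all the destabilizing degenerations below are normal, flat over $B\times\Aone$, and nontrivial on the general fiber.
\end{rem}

\section{Review of results on test configurations}

Passing to the normalization of $\cY$ does not increase $\DF(j)$ (\cite[Proposition 5.1]{RT}, \cite[\S3]{BHJ}). Suppose that $\cY$ is normal, with central fiber $\cY_0=\sum_Fb_FF$. The non-Archimedean Mabuchi functional, multiplied by $H_j^N$, is
\[
M(j)=K^{\log}_{\cY/\PP^1}\cdot\cH_j^N+\frac{S_j}{N+1}\,\cH_j^{N+1},
\qquad K^{\log}_{\cY/\PP^1}=K_{\cY/\PP^1}+\sum_F(1-b_F)F.
\]
Hence, for $j\gg0$,
\begin{equation}\label{DFM}
\DF(j)\ge M(j),\quad\text{with equality if all }b_F=1.
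\end{equation}

Let $u$ be the coordinate of $\Aone$ and let $k$ be large and divisible. A section $\sigma$ of $kH$ over $\pi^{-1}(U)$ extends to an invariant section of $k\cH$ away from $\cY_0$. Its \emph{weight} $\wt(\sigma)$ is the largest integer $\mu$ such that $u^{-\mu}\sigma$ is regular over $U\times\Aone$. The weights filter $\bigoplus_k\pi_*\cO_Y(kH)$, and $(\cY,\cH)$ is the Proj of the Rees algebra of this filtration.

\begin{prop}[{\cite[\S\S2--5, \S7]{BHJ}}]\label{facts}
Let $(\cY,\cH)$ be a normal fibration degeneration.
\begin{enumerate}
\item The restriction $v_F$ of $b_F^{-1}\ord_F$ to $\CC(Y)$ is divisorial or trivial, and its center on $B$ is $\Pi(F)$. There are constants $c_F\in\QQ$ such that
\[
\wt(\sigma)=\Bigl\lfloor\min_{\Pi(F)\cap U\ne\emptyset}\bigl(v_F(\sigma)+kc_F\bigr)\Bigr\rfloor.
\]
\item Let $\Gamma\subset Y$ be a subvariety whose fiber $\Gamma_\eta$ over the generic point $\eta$ of $\pi(\Gamma)$ has dimension $m$. Let $e(\Gamma)$ be the degree of $\cH^{m+1}$ on the fiber over $\eta$ of the closure of $\Gamma\times(\PP^1\setminus0)$ in $\cY$. Give $H^0(\Gamma_\eta,kH)$ the quotient filtration from the stalk $\pi_*\cO_Y(kH)_\eta$. Then the sum of its weights is
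\[
\frac{e(\Gamma)}{(m+1)!}\,k^{m+1}+O(k^m).
\]
\item Let $G$ be a reduced divisor on $Y$ with $K_Y+G\sim\pi^*\Lambda$ for a divisor $\Lambda$ on $B$. Let $\cG$ be the closure of $G\times(\PP^1\setminus0)$. Then
\[
K^{\log}_{\cY/\PP^1}+\cG\sim_\QQ\Pi^*\Lambda+\sum_Fb_FA_{(Y,G)}(v_F)\,F.
\]
\end{enumerate}
\end{prop}

The formula in (1) says that regularity on a normal variety is checked in codimension one. Part (2) is the usual weight formula for the induced test configuration of $\Gamma_\eta$, whose filtration is the quotient filtration by Serre vanishing. Part (3) is the pushforward of the log discrepancy formula of \cite[\S4]{BHJ} from a model dominating $Y\times\PP^1$.

We call a component $F$ \emph{horizontal} if $\Pi(F)=B$.

\section{Fibrations attached to convex functions}

We first describe the general fiber.

\begin{setup}\label{fiber}
Let $\tZ$ be a projective manifold of dimension $m\ge2$, let $E$ be a smooth prime divisor with $K_{\tZ}+E\sim0$, and let $H_0$ be a line bundle. We assume the following.
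\begin{enumerate}
\item $H_0$ and $H_0-E$ are semiample, and $H_0-E$ is not big.
\item $H_0-xE$ is ample for $0<x<1$.
\item The birational contraction $\tZ\to Z$ defined by $H_0$ has exceptional locus $E$.
\end{enumerate}
We put $R_k=H^0(\tZ,kH_0)$ and $p(x)=(H_0-xE)^{m-1}\cdot E$.
\end{setup}

Then $K_Z\sim0$ and $(\tZ,E)\to Z$ is crepant. So $Z$ is log canonical, and $E$ is its only lc place up to scaling. Such a variety is K-semistable by \cite{Od2}.

For each $k$, fix a basis $\{s_\alpha\}$ of $R_k$ adapted to the filtration by $\ord_E$, and put $\lambda_\alpha=\ord_E(s_\alpha)$.

\begin{lem}\label{count}
We have $0\le\lambda_\alpha\le k$. For an interval $I\subset[0,1]$, a positive integer $d$ and a continuous function $g$,
\[
\sum_{\lambda_\alpha/k\in I,\ d\mid\lambda_\alpha}g(\lambda_\alpha/k)=\frac{k^m}{d\,(m-1)!}\int_Ig\,p\,dx+o(k^m).
\]
\end{lem}

\begin{proof}
If $H_0-xE$ were pseudoeffective for some $x>1$, then $H_0-E$ would be big by (2). This proves the first assertion.

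Let $0<\lambda<k$. Since $kH_0-(\lambda+1)E\sim K_{\tZ}+(kH_0-\lambda E)$ and $K_E\sim0$, Kodaira vanishing shows that the number of $\alpha$ with $\lambda_\alpha=\lambda$ is
\[
\chi\bigl(E,(kH_0-\lambda E)|_E\bigr)=\frac{k^{m-1}}{(m-1)!}\,p(\lambda/k)+O(k^{m-2}),
\]
uniformly in $\lambda$. For $\lambda=0$ and $\lambda=k$ this number is $O(k^{m-1})$. The formula follows by taking Riemann sums.
\end{proof}

\begin{de}
A function $\psi$ on $[0,1]$ is \emph{admissible} if it is convex, nonincreasing and piecewise linear with rational coefficients. A \emph{piece} of $\psi$ is a maximal closed interval $I$ on which $\psi$ is affine. There we write $\psi(x)=c_I-a_Ix$, so $a_I\ge0$, and we let $d_I\ge1$ be the denominator of $a_I$. We denote by $q_\psi$ the step function with value $1/d_I$ on the interior of each piece $I$.
\end{de}

Let $B$ be a smooth quasi-projective variety with a simple normal crossing divisor $D=\sum_iD_i$. Choose an admissible function $\psi_i$ for each component $D_i$. For a piece $I$ of $\psi_i$, let $w_{i,I}$ be the monomial valuation on $\tZ\times B$ with weight $a_I$ along $E\times B$ and weight $1$ along $\tZ\times D_i$. Because the basis is adapted, for $f_\alpha\in\CC(B)$ we have
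\begin{equation}\label{values}
w_{i,I}\Bigl(\sum f_\alpha s_\alpha\Bigr)=\min_\alpha\bigl(\ord_{D_i}f_\alpha+a_I\lambda_\alpha\bigr),
\qquad
\ord_{E\times B}\Bigl(\sum f_\alpha s_\alpha\Bigr)=\min_{f_\alpha\ne0}\lambda_\alpha.
\end{equation}
Define a graded $\cO_B$-algebra $\cR=\bigoplus_k\cR_k$ by
\[
\cR_k(U)=\bigl\{\sigma\in R_k\otimes\cO(U\setminus D)\ \big|\ w_{i,I}(\sigma)\ge kc_I\text{ for all }(i,I)\text{ with }D_i\cap U\ne\emptyset\bigr\}.
\]
Let $t_i$ be a local equation of $D_i$. Since $\psi_i(x)=\max_I(c_I-a_Ix)$, formula \eqref{values} shows that $\cR_k$ is locally free with basis
\begin{equation}\label{basis}
e_\alpha=s_\alpha\prod_it_i^{\lceil k\psi_i(\lambda_\alpha/k)\rceil}.
\end{equation}
Let $\pi:Y=\operatorname{Proj}_B\cR\to B$, and let $H$ be the tautological $\QQ$-line bundle.

\begin{prop}\label{structure}
The following hold.
\begin{enumerate}
\item $\cR$ is finitely generated, $Y$ is normal and $\pi$ is flat. Over $B\setminus D$, the fibration is the product with fiber $Z$.
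\item The components of $\pi^{-1}(D_i)$ are divisors $\Gamma_{i,I}$ indexed by the pieces of $\psi_i$, and $\ord_{\Gamma_{i,I}}=d_Iw_{i,I}$. In particular, $\Gamma_{i,I}$ has multiplicity $d_I$ in $\pi^*D_i$.
\item Over the generic point of $D_i$, the sections $e_\alpha$ with $\lambda_\alpha/k\in I$ and $k\psi_i(\lambda_\alpha/k)\in\ZZ$ restrict to a basis of the image of $\cR_k$ on $\Gamma_{i,I}$. The other $e_\alpha$ vanish on $\Gamma_{i,I}$.
\item Put $G=\sum_{i,I}\Gamma_{i,I}$. Then $K_Y+G\sim\pi^*(K_B+D)$, and $(Y,G)$ has the same log discrepancies as $(\tZ\times B,\,E\times B+\tZ\times D)$.
\item If the $D_i$ are pairwise disjoint, then $K_Y$ is $\QQ$-Cartier and $Y$ is log canonical.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We work over a small affine open set $U$. The bigraded algebra
\[
A=\bigoplus_{0\le\lambda\le k}H^0(\tZ,kH_0-\lambda E)
\]
is finitely generated, because $H_0$ and $H_0-E$ are semiample. Take one variable $T_i$ for each $D_i$. In $A\otimes\cO(U)[T_i^{\pm1}]$, consider the part whose multidegrees $(k,\lambda,(l_i))$ satisfy $l_i\ge kc_I-a_I\lambda$ for all $(i,I)$. These inequalities define a rational polyhedral cone, so this subalgebra is finitely generated. It maps onto $\cR(U)$ by $T_i\mapsto t_i$.

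The ring $\cR(U)$ is normal, since it is cut out of a normal domain by valuations. Flatness follows from \eqref{basis}, and the last assertion is clear.

(2) and (3) By flatness, every component of $\pi^{-1}(D_i)$ dominates $D_i$. So we localize at the generic point of $D_i$. For each piece $I$, the ideal
\[
\mathfrak p_I=\bigoplus_k\{\sigma\in\cR_k\mid w_{i,I}(\sigma)>kc_I\}
\]
is prime and contains $t_i$. By \eqref{values}, the $e_\alpha$ listed in (3) form a basis of $\cR/\mathfrak p_I$ over $\CC(D_i)$, and the others lie in $\mathfrak p_I$. By Lemma \ref{count}, the ideals $\mathfrak p_I$ are distinct and define subvarieties of dimension $m$ in the special fiber.

If $\sigma$ is homogeneous and lies in every $\mathfrak p_I$, then $\sigma^l/t_i\in\cR$ for $l\gg0$. Hence $\bigcap_I\mathfrak p_I$ is the radical of $t_i\cR$, and the $\mathfrak p_I$ define exactly the components $\Gamma_{i,I}$. The center of $w_{i,I}$ on the normal variety $Y$ is the divisor $\Gamma_{i,I}$, and its value group is $\ZZ+a_I\ZZ=d_I^{-1}\ZZ$. Thus $\ord_{\Gamma_{i,I}}=d_Iw_{i,I}$.

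(4) Let $\Omega$ be the exterior product of a generator of $\omega_{\tZ}(E)$ and a local generator of $\omega_B(D)$. As a form on $Y$, it has no zeros or poles outside $G$. It has a simple pole along each $\Gamma_{i,I}$, since $w_{i,I}$ is an lc place of the pair on $\tZ\times B$. This gives the linear equivalence. For both pairs, the log discrepancy of a divisor is one more than the order of $\Omega$ along it.

(5) By (4), it is enough to show that $G$ is $\QQ$-Cartier near a point $z$ over $D_i$. If only one component of $G$ contains $z$, then $G$ is a multiple of $\pi^*D_i$ near $z$.

Otherwise, choose $e_\alpha$ of degree $k>0$ with $e_\alpha(z)\ne0$. By (3), the open set $\{e_\alpha\ne0\}$ meets only those $\Gamma_{i,I}$ with $\lambda_\alpha/k\in I$. So $\lambda_\alpha/k\in(0,1)$ is the common endpoint of two pieces $I$ and $I'$. The line bundle $H'=kH_0-\lambda_\alpha E$ is ample, so for $l\gg0$ the multiplication map
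\[
H^0(\tZ,lH'-E)\otimes H^0(\tZ,lH'+E)\to H^0(\tZ,2lH')
\]
is surjective. Write $s_\alpha^{2l}$ as a sum of products and divide each factor by $s_\alpha^l$. We obtain $1=\sum_\beta\varphi_\beta\varphi'_\beta$, where $\varphi_\beta$ and $\varphi_\beta'$ are regular on $\{s_\alpha\ne0\}\subset Z$ and satisfy $\ord_E\varphi_\beta\ge1$ and $\ord_E\varphi'_\beta\ge-1$. Put
\[
\Theta=d_Ia_I\,\Gamma_{i,I}+d_{I'}a_{I'}\,\Gamma_{i,I'}.
\]
Near $z$ we have $\varphi_\beta\in\cO_Y(-\Theta)$ and $\varphi'_\beta\in\cO_Y(\Theta)$. Some product $\varphi_\beta\varphi_\beta'$ is a unit at $z$, so $\Theta$ is Cartier there. The divisor $\pi^*D_i=d_I\Gamma_{i,I}+d_{I'}\Gamma_{i,I'}$ is also Cartier near $z$. As $a_I\ne a_{I'}$, both components are $\QQ$-Cartier at $z$.
\end{proof}

We put
\[
q_i=q_{\psi_i},\qquad \bar q_i=\frac{\int_0^1q_i\,p\,dx}{\int_0^1p\,dx},\qquad Q_i=q_i-\bar q_i.
\]

\begin{lem}\label{realize}
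Let $Q'_1,\dots,Q'_r$ be step functions on $[0,1]$ with rational values and rational break points, such that $\int_0^1Q'_i\,p\,dx=0$. Then there are admissible functions $\psi_i$ and a constant $c>0$ such that $Q_i=cQ_i'$ for all $i$.
\end{lem}

\begin{proof}
Choose positive integers $a$ and $b$ such that all values of all $aQ'_i+b$ are positive integers, and let $e$ be a common multiple of these values. Then every value of $(aQ_i'+b)/e$ has the form $1/d$ with $d$ a positive integer. If the value on the $l$-th interval from the right is $1/d$, give $\psi_i$ the slope $-(l-1)-1/d$ there, and set $\psi_i(1)=0$. The slopes are negative and strictly increase from left to right. So $\psi_i$ is admissible, $q_i=(aQ'_i+b)/e$, and $c=a/e$ works.
\end{proof}

\section{Stability and wall crossing}

From now on, $B$ is projective, the $D_i$ are pairwise disjoint, and $\pi:(Y,H)\to B$ is the fibration of \S4. We abbreviate $A=A_{(Y,G)}$ and $\Lambda=K_B+D$. By Proposition \ref{structure} (4), we have $A\ge0$, and an lc place of $(Y,G)$ is of one of two kinds. Either it is a multiple of $\ord_{E\times B}$, or its center on $B$ is one of the $D_i$.

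\subsection{The numerical criterion}

\begin{thm}\label{criterion}
Let $L$ be an ample $\QQ$-line bundle on $B$, and put
\[
P_L(y)=\sum_i(D_i\cdot L^{n-1})\int_0^1(y-x)_+\,Q_i(x)\,p(x)\,dx\qquad(0\le y\le1).
\]
\begin{enumerate}
\item $\pi$ is semistable if and only if $P_L\ge0$ on $[0,1]$.
\item $\pi$ is stable if and only if $P_L(y)>0$ for all $y\in(0,1]\cap\QQ$. In this case $\pi$ is also $\mathfrak f$-stable.
\end{enumerate}
\end{thm}

Let $(\cY,\cH)$ be a normal fibration degeneration. By Proposition \ref{facts} (3), we can write $M(j)=\operatorname{Ent}(j)+T(j)$, where
\begin{align}
\operatorname{Ent}(j)&=\sum_Fb_FA(v_F)\,(F\cdot\cH_j^N),\label{ent}\\
T(j)&=\Lambda\cdot\cH_j^N-\cG\cdot\cH_j^N+\frac{S_j}{N+1}\,\cH_j^{N+1}.\label{rest}
\end{align}
Each $F\cdot\cH_j^N$ is a polynomial in $j$ of degree $\dim\Pi(F)$ with positive leading coefficient. We first expand $T(j)$.

\begin{lem}\label{expansion}
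We have $S_j=O(j^{-1})$ and
\[
T(j)=\binom N{n-1}j^{n-1}\sum_i(D_i\cdot L^{n-1})\Bigl(\bar q_i\,e(Y)-\sum_Ie(\Gamma_{i,I})\Bigr)+O(j^{n-2}).
\]
\end{lem}

\begin{proof}
For divisible $k$ and $\lambda_\alpha/k\in I$, the condition $k\psi_i(\lambda_\alpha/k)\in\ZZ$ means that $d_I$ divides $\lambda_\alpha$. By Lemma \ref{count} and Proposition \ref{structure} (3), the generic fibers of $Y$ and $\Gamma_{i,I}$ therefore have degrees $m\int_0^1p\,dx$ and $m\int_Iq_i\,p\,dx$ with respect to $H$. Since $K_Y\sim\pi^*\Lambda-G$, we get
\[
S_j=\frac{n}{j\,L^n}\Bigl(\sum_i(D_i\cdot L^{n-1})\,\bar q_i-\Lambda\cdot L^{n-1}\Bigr)+O(j^{-2}).
\]
The other factors in \eqref{rest} are
\begin{align*}
\frac{\cH_j^{N+1}}{N+1}&=\frac1n\binom N{n-1}j^n\,L^n\,e(Y)+O(j^{n-1}),\\
\Lambda\cdot\cH_j^N&=\binom N{n-1}j^{n-1}(\Lambda\cdot L^{n-1})\,e(Y)+O(j^{n-2}),\\
\cG\cdot\cH_j^N&=\binom N{n-1}j^{n-1}\sum_{i,I}(D_i\cdot L^{n-1})\,e(\Gamma_{i,I})+O(j^{n-2}).
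\end{align*}
On substituting, the terms containing $\Lambda$ cancel.
\end{proof}

Put $\kappa=m(m+1)\binom N{n-1}$. The next proposition is the main step. It bounds the subleading term from below using only the behavior of $\cY$ on the generic fiber.

\begin{prop}\label{horizontal}
Suppose that $A(v_F)=0$ for every horizontal $F$. Then there are finitely many numbers $y_l\in(0,1]\cap\QQ$ and $\gamma_l>0$ such that
\[
M(j)=M_1j^{n-1}+O(j^{n-2}),\qquad M_1\ge\kappa\sum_l\gamma_lP_L(y_l).
\]
The sum is empty only if $\cY$ is trivial over a nonempty open subset of $B$.
\end{prop}

\begin{proof}
For horizontal $F$ we have $v_F=a_F\ord_{E\times B}$ with $a_F\in\QQ_{\ge0}$. Put
\[
g(x)=\min_{F\text{ horizontal}}(a_Fx+c_F).
\]
This function is concave, nondecreasing and piecewise linear with rational coefficients. So on $[0,1]$ it has the form $g(1)-\sum_l\gamma_l(y_l-x)_+$, with $y_l$ and $\gamma_l$ as in the statement.

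Let $\sigma=\sum f_\alpha e_\alpha$ be a local section of $\cR_k$. By Proposition \ref{facts} (1) and \eqref{values},
\begin{equation}\label{bound}
\wt(\sigma)\le\min_{f_\alpha\ne0}\bigl\lfloor k\,g(\lambda_\alpha/k)\bigr\rfloor,
\end{equation}
with equality over the generic point of $B$. In particular, if $g$ is constant on $[0,1]$, then $\cY$ is trivial over the generic point, and hence over an open set. Proposition \ref{facts} (2) and Lemma \ref{count} give
\[
e(Y)=m(m+1)\int_0^1g\,p\,dx.
\]

Now work over the generic point of $D_i$. By \eqref{bound}, a section of weight at least $\mu$ involves only those $e_\alpha$ with $kg(\lambda_\alpha/k)\ge\mu$. By Proposition \ref{structure} (3), its restriction to $\Gamma_{i,I}$ lies in the span of the basis elements satisfying the same inequality. So the sum of the weights of the quotient filtration is at most
\[
\sum_{\lambda_\alpha/k\in I,\ d_I\mid\lambda_\alpha}k\,g(\lambda_\alpha/k).
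\]
Applying Proposition \ref{facts} (2) and Lemma \ref{count} again, we obtain
\begin{equation}\label{component}
e(\Gamma_{i,I})\le m(m+1)\int_Ig\,q_i\,p\,dx.
\end{equation}
By Lemma \ref{expansion}, the coefficient of $j^{n-1}$ in $T(j)$ is at least
\[
-\kappa\sum_i(D_i\cdot L^{n-1})\int_0^1g\,Q_i\,p\,dx=\kappa\sum_l\gamma_lP_L(y_l),
\]
where we used $\int_0^1Q_i\,p\,dx=0$. Finally, the horizontal terms of \eqref{ent} vanish. So $\operatorname{Ent}(j)$ has degree at most $n-1$, and its coefficient of $j^{n-1}$ is nonnegative.
\end{proof}

Next we treat the degenerations that are trivial on the generic fiber. As in Hattori's proof of $\mathfrak f$-stability for klt Calabi-Yau fibrations \cite{Hat2}, the relevant coefficient is determined by the dimension of the nontrivial locus in $B$. Here we also have to deal with lc places over the $D_i$.

\begin{prop}\label{vertical}
Suppose that $\cY$ is not trivial, but is trivial over a nonempty open subset of $B$. Then $\cY$ is trivial outside a closed subset $\Sigma\subset B$ of some dimension $d\in\{0,\dots,n-1\}$, and $M(j)=cj^d+O(j^{d-1})$ with $c>0$.
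\end{prop}

\begin{proof}
There is exactly one horizontal component $F_0$, and $v_{F_0}$ is trivial. A twist of the linearization does not change $M(j)$, so we may assume that $c_{F_0}=0$. Let $\Sigma$ be the union of the $\Pi(F)$ with $F\ne F_0$. By Proposition \ref{facts} (1), $\cY$ is trivial over $B\setminus\Sigma$. Thus $\Sigma\ne\emptyset$, and we put $d=\dim\Sigma$.

Let $\cY'$ be the normalized graph of $\cY\dashrightarrow Y\times\PP^1$. On $\cY'$, the classes $\cH$ and $H$ are nef over $B\times\PP^1$, and their sum is ample over $B\times\PP^1$. Write $\cH=H-\Xi$ with $\Xi$ supported on the central fiber. Then $\Xi$ lies over $\Sigma$ and is exceptional over $Y\times\PP^1$, and $-\Xi$ is nef over $Y\times\PP^1$. By the negativity lemma \cite[Lemma 3.39]{KM}, $\Xi$ is effective and its support is a union of fibers of $\cY'\to Y\times\PP^1$.

On $Y\times\PP^1$, the numbers $H_j^{N+1}$, $\Lambda\cdot H_j^N$ and $(G\times\PP^1)\cdot H_j^N$ all vanish. Let $\cG'$ be the strict transform of $\cG$. Then
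\begin{align*}
\cH_j^{N+1}&=-\sum_{a=0}^{N}\Xi\cdot\cH_j^a\cdot H_j^{N-a}=O(j^d),\\
\Lambda\cdot\cH_j^N&=-\sum_{a=0}^{N-1}\Xi\cdot\Lambda\cdot\cH_j^a\cdot H_j^{N-1-a}=O(j^{d-1}),\\
-\cG\cdot\cH_j^N&=\sum_{a=0}^{N-1}\Xi\cdot\cG'\cdot\cH_j^a\cdot H_j^{N-1-a}.
\end{align*}
Since $S_j=O(j^{-1})$, it follows that
\[
M(j)=\operatorname{Ent}(j)+(-\cG\cdot\cH_j^N)+O(j^{d-1}).
\]
The cycle $\Xi\cdot\cG'$ is effective. So both displayed summands are polynomials of degree at most $d$ that are nonnegative for $j\gg0$. It remains to see that one of them has degree $d$.

Choose $F$ with $\dim\Pi(F)=d$. If $A(v_F)>0$, then $\operatorname{Ent}(j)$ has degree $d$. If $A(v_F)=0$, then $\Pi(F)=D_i$ for some $i$, and $d=n-1$. In this case the support of $\Xi$ has a point over the generic point of $D_i$. Indeed, otherwise the two ample models $\cY$ and $Y\times\PP^1$ would coincide there. Now $\pi^{-1}(D_i)\subset G$, the map $\cG'\to G\times\PP^1$ is surjective, and the support of $\Xi$ is a union of fibers. Hence $\Xi\cdot\cG'$ has a component dominating $D_i$. On its generic fiber over $D_i$, all the numbers $\cH^a\cdot H^{m-a}$ are nonnegative, and $(\cH+H)^m>0$. Therefore $-\cG\cdot\cH_j^N$ has degree $n-1$.
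\end{proof}

The bound in Proposition \ref{horizontal} is attained by the following degenerations.

\begin{lem}\label{crease}
For each $y\in(0,1]\cap\QQ$ there is a normal fibration degeneration, flat over $B\times\Aone$ and nontrivial on the general fiber, such that $W_0=0$ and $W_1=\kappa P_L(y)$ for every $L$.
\end{lem}

\begin{proof}
Apply the construction of \S4 to the base $B\times\Aone$. Use $\psi_i$ for the divisor $D_i\times\Aone$, and use $\psi_0(x)=(y-x)_+$ for the divisor $B\times\{0\}$. The algebra is invariant under the action of $\mathbb G_m$ on $\Aone$. By Proposition \ref{structure} (1), we obtain a normal fibration degeneration $\cY$ of $\pi$ that is flat over $B\times\Aone$.

The slopes of $\psi_0$ lie in $\{-1,0\}$. By Proposition \ref{structure} (2), every component $F$ of $\cY_0$ has $b_F=1$, and $v_F$ is either $\ord_{E\times B}$ or trivial. Hence $\DF(j)=M(j)=T(j)$. By \eqref{basis}, equality holds in \eqref{bound} over every open subset of $B$, with the nonconstant function $g=-\psi_0$. So equality holds in \eqref{component}, and Lemma \ref{expansion} gives the claim.
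\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The conditions on $P_L$ are necessary by Lemma \ref{crease} and the continuity of $P_L$.

For the converse, take any fibration degeneration, and let $\cY$ be its normalization. By \S3, its Donaldson-Futaki invariant is at least the function $M(j)$ of $\cY$ for $j\gg0$. If $A(v_F)>0$ for some horizontal $F$, then $M(j)=cj^n+O(j^{n-1})$ with $c>0$, by \eqref{ent} and Lemma \ref{expansion}. So $W_0>0$. Otherwise Proposition \ref{horizontal} applies, and it gives $(W_0,W_1)\ge(0,0)$ when $P_L\ge0$. This proves (1).

Suppose that $P_L>0$ on $(0,1]\cap\QQ$. Then $P_L\ge0$, so $\pi$ is semistable. If $W_0=W_1=0$, then the sum in Proposition \ref{horizontal} is empty. So either $\cY$ is trivial, or Proposition \ref{vertical} applies with $d\le n-2$. Thus $\pi$ is stable. In the second case $\DF(j)\ge cj^d+O(j^{d-1})$ with $c>0$ and $d\ge0$, so $(W_0,\dots,W_n)$ is lexicographically positive. Thus $\pi$ is $\mathfrak f$-stable.
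\end{proof}

\subsection{The examples}

We need a fiber whose density $p$ is the second derivative of a quartic with an irrational double root in $(0,1)$.

\begin{ex}\label{threefold}
Let $S=\PP^1\times\PP^1$, with fiber classes $h_1$ and $h_2$, and put $h=h_1+h_2$. Choose $f_4\in H^0(S,4h)$ and $f_6\in H^0(S,6h)$ defining smooth curves that meet transversally. Consider the split $\PP^2$-bundle over $S$ with fiber coordinates $z_0,z_1,z_2$ of classes $\xi+2h$, $\xi$, $\xi-h$. Define
\[
\tZ=\{z_0^2=f_4z_1^2+f_6z_2^2\},\qquad E=\tZ\cap\{z_2=0\},\qquad H_0=\xi+h_1.
\]
We check the conditions of Setup \ref{fiber}.

At a singular point of $\tZ$ we would have $z_0=f_4z_1=f_6z_2=0$ and $z_1^2df_4+z_2^2df_6=0$. The choice of the two curves excludes this. So $\tZ$ is a smooth threefold, and it is a conic bundle over $S$. By adjunction,
\[
K_{\tZ}\sim(-3\xi-3h)+(2\xi+4h)\sim-E.
\]
The coordinate $z_1$ does not vanish on $E$. Hence $\xi|_E\sim0$, and $E$ is the K3 double cover of $S$ branched along $\{f_4=0\}$.

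The sections $z_1$ and $z_2\cdot H^0(S,h)$ of $\xi$ have no common zero on $\tZ$. So $\xi$ is base point free, and it is ample over $S$. From
\[
H_0-xE=(1-x)\,\xi+(1+x)\,h_1+x\,h_2
\]
we get conditions (1) and (2). A curve $C$ with $H_0\cdot C=0$ has $\xi\cdot C=0$, and so $h\cdot C>0$. Then $E\cdot C<0$, and $C\subset E$. Conversely, $H_0|_E=h_1$ contracts $E$ to a curve. This gives (3). The density is
\[
p(x)=2\bigl((1+x)h_1+xh_2\bigr)^2=4x(1+x),
\]
where the square is taken on $S$.

Finally, $Z$ has no nonzero vector field. Indeed, $\tZ\to Z$ is the extraction of the unique lc place, with $-E$ relatively ample. So the action of $\operatorname{Aut}^0(Z)$ lifts to $(\tZ,E)$. Since $K_{\tZ}+E\sim0$, we have $T_{\tZ}(-\log E)\cong\Omega^2_{\tZ}(\log E)$. In the residue sequence
\[
H^0(\tZ,\Omega^2_{\tZ})\to H^0\bigl(\tZ,\Omega^2_{\tZ}(\log E)\bigr)\to H^0(E,\Omega^1_E),
\]
the first term vanishes because $\tZ$ is rationally connected by \cite{GHS}. The last term vanishes because $E$ is a K3 surface.
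\end{ex}

We use this fiber for the rest of the paper. Put $\varpi(x)=x(1+x)=p(x)/4$, and divide $[0,1]$ into
\[
I_1=[0,\tfrac16],\qquad I_2=[\tfrac16,\tfrac13],\qquad I_3=[\tfrac13,\tfrac12],\qquad I_4=[\tfrac12,1].
\]
Define step functions $U_0,U_1,U_2$ by the following table, which also lists the integrals that we need.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & I_1&I_2&I_3&I_4\\\hline
\int\varpi\,dx&5/324&17/324&8/81&2/3\\
\int x\varpi\,dx&9/5184&71/5184&&\\\hline
U_0&2904/101&-2280/101&48&-6\\
U_1&-324/5&0&0&3/2\\
U_2&0&-324/17&0&3/2
\end{array}
\]
Each $U_l$ satisfies $\int_0^1U_l\,\varpi\,dx=0$. Put
\[
P_l(y)=\int_0^y(y-x)\,U_l(x)\,\varpi(x)\,dx,\qquad \theta(y)=(2y^2+2y-1)^2,\qquad y_0=\frac{\sqrt3-1}2.
\]
Then $P_l$ is of class $C^1$, with $P_l''=U_l\varpi$ and $P_l(0)=P_l'(0)=P_l'(1)=0$. The number $y_0$ is the only zero of $\theta$ in $[0,1]$, and it lies in the interior of $I_3$.

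\begin{lem}\label{splines}
The following hold.
\begin{enumerate}
\item $P_0=\theta$ on $I_3$, and $P_0>0$ on $(0,1]\setminus\{y_0\}$.
\item For $l=1,2$, we have $P_l\le0$ on $[0,1]$ and $P_l(y)=-(y-b_l)$ on $I_3$. Here $b_1=9/80$ and $b_2=71/272$.
\item There is $C>0$ such that $|P_1|+|P_2|\le CP_0$ on $[0,1]\setminus I_3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) From the table,
\[
P_0'(\tfrac13)=\frac{5\cdot2904-17\cdot2280}{101\cdot324}=-\frac{20}{27},
\qquad
P_0(\tfrac13)=-\frac{20}{81}-\frac{9\cdot2904-71\cdot2280}{101\cdot5184}=\frac1{81}.
\]
These numbers are $\theta'(1/3)$ and $\theta(1/3)$. Since $\theta''=48\varpi$, we get $P_0=\theta$ on $I_3$.

On $I_1$, the function $P_0$ is strictly convex with $P_0(0)=P_0'(0)=0$, so it is positive away from $0$. On $I_2$ it is concave and positive at both ends. On $I_4$ its derivative decreases from $4$ to $0$, so $P_0\ge P_0(1/2)=1/4$.

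(2) The derivative $P_l'$ goes down from $0$ to $-1$ on $I_l$, stays at $-1$ until $y=1/2$, and returns to $0$ on $I_4$. So $P_l\le0$. On $I_3$ we have $P_l(y)=-(y-b_l)$, where $b_l$ is the barycenter of $\varpi\,dx$ on $I_l$.

(3) On $I_1$, the function $P_1$ is a constant multiple of $P_0$, and $P_2=0$. On $I_2\cup I_4$, the function $P_0$ has a positive lower bound.
\end{proof}

\begin{thm}\label{closed}
Let $D_1$ and $D_2$ be disjoint smooth prime divisors on a projective manifold $B$. Using Lemma \ref{realize}, choose $\psi_1$ and $\psi_2$ such that
\[
Q_1=c(U_0+U_1),\qquad Q_2=c(U_0-U_1)
\]
for some $c>0$. Then the associated fibration has all the properties in Theorem \ref{A}.
\end{thm}

\begin{proof}
Property (1) follows from Proposition \ref{structure} and Example \ref{threefold}. Put $\delta_i=D_i\cdot L^{n-1}>0$. Then
\[
P_L=4c\bigl((\delta_1+\delta_2)P_0+(\delta_1-\delta_2)P_1\bigr).
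\]
If $\delta_1\le\delta_2$, then $P_L\ge4c(\delta_1+\delta_2)P_0$ by Lemma \ref{splines}. Since $y_0$ is irrational, $P_L$ is positive at every rational point of $(0,1]$. So $\pi$ is stable and $\mathfrak f$-stable by Theorem \ref{criterion}.

If $\delta_1>\delta_2$, then
\[
P_L(y_0)=-4c(\delta_1-\delta_2)(y_0-b_1)<0.
\]
For rational $y$ close to $y_0$, Lemma \ref{crease} gives a degeneration with $W_0=0$ and $W_1<0$.
\end{proof}

\begin{thm}\label{curved}
Let $B$ be the blow up of $\PP^2$ at three noncollinear points, with exceptional curves $D_1,D_2,D_3$. Using Lemma \ref{realize}, choose the $\psi_i$ such that
\[
Q_1=c(U_0+U_1),\qquad Q_2=c(U_0+U_2),\qquad Q_3=c(U_0-U_1-U_2)
\]
for some $c>0$. Then the associated fibration is semistable exactly for the rational ample classes in the closed convex cone
\[
\mathcal C=\{L\in N^1(B)_{\mathbb R}\mid P_L\ge0\text{ on }[0,1]\},
\]
and it has all the properties in Theorem \ref{C}.
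\end{thm}

\begin{proof}
Since $n=2$, the function $P_L$ is linear in $L$. So $\mathcal C$ is a closed convex cone, and the first assertion is Theorem \ref{criterion} (1). The assertions on singularities and vector fields follow as in Theorem \ref{closed}. Put $\delta_i=D_i\cdot L$ and
\[
s_1=\frac{\delta_1-\delta_3}{\delta_1+\delta_2+\delta_3},\qquad
s_2=\frac{\delta_2-\delta_3}{\delta_1+\delta_2+\delta_3}.
\]
For ample $L$, the function $P_L$ is a positive multiple of $P_0+s_1P_1+s_2P_2$. At $L=-K_B$ we have $s_1=s_2=0$, so the fibration is stable there.

Let $L$ be close to $-K_B$. By Lemma \ref{splines} (3), the inequality $P_L\ge0$ holds outside $I_3$. On $I_3$ it reads
\[
\theta(y)\ge\alpha y-\beta,\qquad\text{where}\quad\alpha=s_1+s_2,\quad\beta=b_1s_1+b_2s_2.
\]
Since $b_1\ne b_2$, the map $\Phi:L\mapsto(\alpha,\beta)$ is a linear fractional submersion near $-K_B$. Put
\[
\theta^*(\alpha)=\max_{y\in I_3}\bigl(\alpha y-\theta(y)\bigr).
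\]
We have $\theta''>0$ on $I_3$, and $\theta$ attains its minimum $0$ at the interior point $y_0$. So near $\alpha=0$ the function $\theta^*$ is real analytic and strictly convex, with $\theta^*(0)=0$.

Near $-K_B$, the cone $\mathcal C$ is thus given by $\beta\ge\theta^*(\alpha)$. Its boundary is the real analytic hypersurface $\beta=\theta^*(\alpha)$, which passes through $-K_B$. Suppose that an open piece of it lay in a hyperplane. A smaller open piece would then be convex, and so would its image under $\Phi$. But this image contains an arc of the graph of $\theta^*$ and is contained in that graph. This contradicts strict convexity.

Finally, given a locally finite set of hyperplanes, choose a point of this hypersurface that lies on none of them. A small neighborhood of the point lies in one chamber, and it contains rational ample classes both inside and outside $\mathcal C$.
\end{proof}

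\end{document}
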